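\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\calA{{\mathcal A}}
\newcommand\calB{{\mathcal B}}
\newcommand\calC{{\mathcal C}}
\newcommand\calD{{\mathcal D}}
\newcommand\calE{{\mathcal E}}
\newcommand\calF{{\mathcal F}}
\newcommand\calG{{\mathcal G}}
\newcommand\calH{{\mathcal H}}
\newcommand\calL{{\mathcal L}}
\newcommand\calO{{\mathcal O}}
\newcommand\calP{{\mathcal P}}
\newcommand\CC{\mathbb C}
\newcommand\DD{\mathbb D}
\newcommand\FF{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\qlb{{\overline{\mathbb Q}}_\ell}
\newcommand\Perv{\operatorname{Perv}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
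\newcommand\Res{\operatorname{Res}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Sw{\operatorname{Sw}}
\newcommand\td{\operatorname{td}}
\newcommand\pH{{}^p\!H}
\newcommand\x{\times}
\newcommand\ten{\otimes}

\begin{document}
\title[Euler characteristic and moduli of equivariant sheaves]
{On the Euler characteristic and the number of moduli of equivariant sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field and let
$\calF$ be an irreducible $\ell$-adic perverse sheaf on $G$, equivariant under
conjugation. A.~Braverman conjectured, and R.~Bezrukavnikov and A.~Yom Din proved,
that $\chi(\calF)\geq 0$.

We prove that $\chi(\calF)$, unless it vanishes, is strictly larger than the number
of moduli of $\calF$: a central translate of $\calF$ is defined over a field of
transcendence degree at most $\chi(\calF)-1$. The bound is sharp. It holds in every
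characteristic, with no condition on the singularities or the wild ramification of
$\calF$.
\end{abstract}
\maketitle

\section{The main result}

\subsection{Notations}\label{SS:not}
We fix an algebraically closed field $k$ of characteristic $p\geq 0$ and a prime
$\ell\neq p$. If $X$ is a variety over $k$, then $\calD(X)$ is the bounded
constructible derived category of $\qlb$-sheaves on $X$, and $\Perv(X)$ is its
perverse heart. We write $\chi(\calF)=\sum(-1)^i\dim H^i_c(X,\calF)$.

A \emph{subfield} of $k$ will always mean an algebraically closed subfield. Let $\FF$
be the smallest one, and let $\td(k_0)$ be the transcendence degree of a subfield $k_0$
over $\FF$. If $X$ comes from a variety $X_0$ over $k_0$, the base change functor
$\calD(X_0)\to\calD(X)$ is fully faithful and $t$-exact, commutes with the six
operations and preserves irreducibility of perverse sheaves. The objects of its
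essential image are said to be \emph{defined over $k_0$}. If a perverse sheaf is
defined over $k_0$, then so are its irreducible subquotients.

Let $G$ be a connected reductive group over $k$, with a Borel subgroup $B$, a maximal
torus $T\subset B$ and Weyl group $W$. Let $Z$ be the maximal central torus. We fix
compatible models of these groups over $\FF$. The category of perverse sheaves on $G$
equivariant under conjugation is denoted by $\Perv_G(G)$. For $z\in Z(k)$ we write
$z\calF$ for the direct image of $\calF$ under translation by $z$.

The following result is known.

\begin{Thm}\label{T:known}
One has $\chi(\calF)\geq 0$ for all $\calF\in\Perv_G(G)$.
\end{Thm}

For a torus it is due to O.~Gabber and F.~Loeser \cite{GL}. The general statement was
conjectured by A.~Braverman \cite{Br}, who proved it for intermediate extensions from
the regular semi-simple locus and in semi-simple rank one. It was proved over $\CC$ by
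V.~Kiritchenko \cite{Ki}, who extended the index formula of \cite{FK}, and in general
by R.~Bezrukavnikov and A.~Yom Din \cite[\S7]{BY}.

It is natural to ask what the size of $\chi(\calF)$ says about $\calF$. It bounds
neither the rank nor the degree of the support: these are already unbounded for the
hypergeometric sheaves of \cite{GL}, which have $\chi=1$. We show that it does bound
the number of parameters on which $\calF$ depends.

\begin{Thm}\label{T:main}
Let $\calF\in\Perv_G(G)$ be irreducible, with $\chi(\calF)\neq0$. Then there exist
$z\in Z(k)$ and a subfield $k_0\subset k$ such that $z\calF$ is defined over $k_0$ and
\[
\chi(\calF)\geq 1+\td(k_0).
\]
\end{Thm}

The inequality cannot be improved for any value of $\chi$. Indeed, let
$a_1,\dots,a_N\in k$ be algebraically independent. Pull back a non-trivial tame rank
one local system on $\Gm$ by $\prod(x-a_i)$, and let $\calF$ be the corresponding
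irreducible perverse sheaf on $G=\Gm$. Then $\chi(\calF)=N$, and a field of definition
of any translate of $\calF$ contains all the ratios $a_i/a_1$. For $G=SL_2$, equality
holds for the constant perverse sheaf on a conjugacy class with transcendental trace.
The sheaves $\calF\boxtimes\qlb[1]$ on $\Gm^2$ show that there is no bound when
$\chi=0$.

\begin{Cor}\label{C:var}
Let $X\subset G$ be an irreducible closed subvariety which is stable under conjugation.
Assume that $e=|\sum(-1)^i\dim IH^i(X)|$ is not zero. Then some central translate of
$X$ is defined over a subfield $k_0$ with $\td(k_0)\leq e-1$.

In particular, a smooth connected closed subvariety $X$ of a torus with $\chi(X)\neq0$
is isomorphic to a variety defined over a field of transcendence degree less than
$|\chi(X)|$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{T:main} to the intersection cohomology sheaf of $X$. If a sheaf is
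defined over $k_0$, then so is its support.
\end{proof}

\noindent
{\it Remark.} I have not found Theorem \ref{T:main} or Corollary \ref{C:var} in the
literature, even for a torus, but several special cases are known. For a torus and
$\chi=1$ the theorem follows from the classification in \cite{GL}; see \cite{Hu} for
the corresponding classification of subvarieties over $\CC$. In $\Gm^n$ the corollary
says that a subvariety with $e\neq0$ depends on at most $e+n-1$ parameters. For a
generic complex hypersurface with $n$-dimensional Newton polytope $\Delta$ this is
Blichfeldt's inequality $\#(\Delta\cap\ZZ^n)\leq n!\operatorname{vol}(\Delta)+n$. For
rational curves in $\Gm^2$ it is Zariski's bound on the dimension of Severi varieties,
which in characteristic $p$ is due to I.~Tyomkin \cite{Ty}. (For curves of positive
genus in $\Gm^2$ their bound is stronger than ours.)

Here is an analogy, which will not be used. By \cite{FK}, for a smooth $X\subset\Gm^n$
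over $\CC$ the number $e$ is the degree of the Gauss map on the projectivized conormal
bundle, a variety of dimension $n-1$. Deformations of $X$ give sections of $\calO(1)$
on this variety, so our bound resembles the inequality $h^0\leq\deg+\dim$ of projective
geometry. In characteristic $p$ the Gauss map may be inseparable, and it does not see
wild ramification at infinity.

Our proof uses convolution instead. We show that the direct image of a sheaf under one
well chosen character $T\to\Gm$ retains all of its moduli apart from translations. On
$\Gm$, each modulus is accounted for by a term of the Grothendieck--Ogg--Shafarevich
formula. I do not know whether Theorem \ref{T:main} has an analogue for abelian
varieties in characteristic $p$.

\section{Proof of Theorem \ref{T:main}}

\subsection{Convolution on a torus}
Let $m:T\x T\to T$ be the multiplication. For $\calA,\calB\in\calD(T)$ we set
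\[
\calA*\calB=m_!(\calA\boxtimes\calB),\qquad
\calA^\vee=\operatorname{inv}^*\DD\calA ,
\]
where $\DD$ is Verdier duality and $\operatorname{inv}(t)=t^{-1}$. The skyscraper sheaf
at $t$ is denoted by $\delta_t$.

By a \emph{Kummer sheaf} we mean a rank one local system on $T$ given by a continuous
character of the maximal pro-$\ell$ quotient of $\pi_1(T)$. There are uncountably many
of them on $\Gm$. A Kummer sheaf $\calL$ is defined over $\FF$ and satisfies
$m^*\calL\simeq\calL\boxtimes\calL$, so tensoring with $\calL$ commutes with $*$ and
with $\vee$. It also preserves $\chi$, because the reduction of $\calL$ modulo the
maximal ideal is trivial.

Let $q:Y\x T\to Y$ be the projection. We call $\calL$ \emph{good} for
$\calA\in\Perv(Y\x T)$ if $q_!(\calA\ten\calL)\to q_*(\calA\ten\calL)$ is an
isomorphism. Both sides are then perverse by Artin's theorem. The next lemma collects
what we need from the theory of Gabber and Loeser.

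\begin{Lem}\label{L:conv}
\begin{enumerate}
\item Given countably many perverse sheaves $\calA_j$ on varieties $Y_j\x T$, each over
some algebraically closed extension of $\FF$, there is a Kummer sheaf which is good for
all of them.
\item Let $\calB\in\Perv(T)$, with $\chi(\calB)\neq 0$, and let $\calA\simeq t\calB$.
Then $\delta_t$ is a quotient of $\pH^0(\calA*\calB^\vee)$. If moreover $\calA$ and
$\calB$ are defined over $k_0$, then $t\in T(k_0)$.
\item Let $\calA,\calB\in\Perv(T)$ be irreducible, with non-zero Euler characteristics.
If $\delta_t$ is a quotient of $\pH^0(\calA*\calB^\vee)$, then $\calA\simeq t\calB$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $T=\Gm$, all but finitely many Kummer sheaves are good for a given $\calA$
(cf.\ \cite[\S2.3]{GL}). Indeed, the cone of $q_!\to q_*$ is computed from the inertia
cohomology of the nearby cycles of $\calA\ten\calL$ along $Y\x\{0,\infty\}$, and only
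finitely many tame characters occur in the nearby cycles of $\calA$. Thus only countably
many Kummer sheaves have to be avoided. In general we integrate over the factors of $T$
one at a time, choosing at each step a Kummer sheaf on $\Gm$ which is good for the
perverse sheaves obtained at the previous step.

(2) We may assume that $t=1$ and $\calA=\calB$. After twisting by a good Kummer sheaf we
may also assume that $H^*_c(T,\calA)\to H^*(T,\calA)$ is an isomorphism. These spaces are
then non-zero and concentrated in degree $0$.

The stalk of $\calC=\calA*\calA^\vee$ at $1$ is $R\Gamma_c(T,\calA\ten\DD\calA)$, so the
trace map gives a morphism $\calC\to\delta_1$. On $H^0_c$ it induces the cup product
pairing
\[
H^0_c(T,\calA)\ten H^0_c(T,\DD\calA)\to\qlb ,
\]
which is perfect by our assumption. Since $m$ is affine, $\calC$ lies in perverse degrees
$\geq0$. Since $T$ is affine, the morphism $\pH^0(\calC)\to\calC$ induces an isomorphism
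on $H^0_c$. Hence $\pH^0(\calC)\to\delta_1$ is non-zero, and therefore surjective. The
last assertion of (2) follows from the first, by what was said about irreducible
subquotients in \ref{SS:not}.

(3) The sheaves with $\chi=0$ form a Serre subcategory of $\Perv(T)$. By
\cite[Th\'eor\`eme 3.7.5]{GL} (see also \cite{Kr} for $p=0$), the quotient by this
subcategory is a rigid tensor category, with product $\pH^0(\calA*\calB)$, unit
$\delta_1$ and duality $\vee$. So a surjection onto $\delta_t$ gives a non-zero morphism
$\calA\to t\calB$ in the quotient. Both objects are irreducible in $\Perv(T)$, hence they
are isomorphic in $\Perv(T)$.
\end{proof}

Most of the work goes into the following special case, which is proved in
Section~\ref{S:torus}.

\begin{Prop}\label{P:torus}
Theorem \ref{T:main} holds when $G$ is a torus.
\end{Prop}

\subsection{Passing from $G$ to $T$}
Let $i:B\to G$ be the inclusion and $r:B\to T$ the projection, and set $\Res=r_!i^*$.
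Let $\Ind$ be the induction functor: pull back from $T$ to $G\x^BB$, shift by
$\dim G-\dim T$ and push forward to $G$. The main theorem of \cite{BY} says that these
functors are $t$-exact on the equivariant derived categories. Hence they give exact
functors between $\Perv_G(G)$ and $\Perv(T)$, and $\Res$ is left adjoint to $\Ind$. Both
commute with central translations and with extension of the base field. We also recall
the following standard facts.

\begin{Lem}\label{L:res}
Let $\calF\in\Perv_G(G)$ and $\calG\in\Perv(T)$. Then
$\chi(\Ind\calG)=|W|\,\chi(\calG)$ and $\chi(\Res\calF)=\chi(\calF)$. Moreover, the
class of $\Res\calF$ in the Grothendieck group of $\Perv(T)$ is $W$-invariant.
\end{Lem}

\begin{proof}
The first equality holds because $G\x^BB\to G/B\x T$ is a bundle of affine spaces
(cf.\ \cite{Br}).

Let $\Gm$ act on $G$ by conjugation through a regular cocharacter, so that the fixed
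locus is $T$. Let $f:X\to S$ be either $G\setminus T\to\Spec k$ or $B\setminus T\to T$.
We claim that $f_!(\calF|_X)$ has class $0$ in the Grothendieck group. By inverting
homogeneous functions we can stratify $X$ by invariant subvarieties of the form
$Y\x\Gm$, where $\Gm$ acts on the second factor through a non-zero power. On such a
stratum $f$ factors through $Y$, and an equivariant sheaf is a direct sum of external
products $\calB\boxtimes\calE$ with $\calE$ a tame rank one local system. The claim
follows, since $\chi(\calE)=0$.

Thus $\chi(\calF)=\chi(\calF|_T)$, and $\Res\calF$ has the same class as $\calF|_T$. The
latter class is $W$-invariant because $\calF$ is equivariant.
\end{proof}

\subsection{End of the proof}
Let $\calF$ be as in Theorem \ref{T:main}. By Lemma \ref{L:res} the sheaf $\Res\calF$ is
not zero; let $\calG$ be an irreducible quotient of it. By adjunction $\calF$ embeds into
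$\Ind\calG$. Theorem \ref{T:known} gives $0<\chi(\calF)\leq|W|\,\chi(\calG)$, so
$N=\chi(\calG)$ is positive.

Let $W_0\subset W$ be the stabilizer of the isomorphism class of $\calG$, and let $d$ be
its index. By Lemma \ref{L:res} all $d$ conjugates of $\calG$ are subquotients of
$\Res\calF$. Therefore
\begin{equation}\label{E:dN}
\chi(\calF)\geq dN .
\end{equation}

By Proposition \ref{P:torus} some translate $t\calG$, with $t\in T(k)$, is defined over a
subfield $k_1$ with $\td(k_1)\leq N-1$. For $w\in W_0$ the sheaf $w_*(t\calG)$ is also
defined over $k_1$, and it is the translate of $t\calG$ by $w(t)t^{-1}$. By Lemma
\ref{L:conv}(2) we have $w(t)t^{-1}\in T(k_1)$ for all $w\in W_0$. It follows that
$t\in T(k_1)S(k)$, where $S$ is the largest subtorus fixed by $W_0$. Choose a
decomposition $S=Z\x S'$ and write $t=t_1zs$, with $t_1\in T(k_1)$, $z\in Z(k)$ and
$s\in S'(k)$.

Let $k_0$ be the smallest subfield containing $k_1$ and the coordinates of $s$. Then
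$z\calG$ is defined over $k_0$. Hence so is $\Ind(z\calG)$, and so is its irreducible
subobject $z\calF$.

It remains to bound $\td(k_0)\leq N-1+\dim S'$. The representation
$E=X_*(T/Z)\ten\CC$ of $W$ is a sum of pairwise non-isomorphic non-trivial irreducible
representations. Hence
\[
\dim S'=\dim E^{W_0}=\dim\Hom_W(\CC[W/W_0],E)\leq d-1 .
\]
Using \eqref{E:dN} we obtain $\td(k_0)\leq N+d-2\leq dN-1\leq\chi(\calF)-1$. \qed

\section{Proof of Proposition \ref{P:torus}}\label{S:torus}

\subsection{Wild local monodromy}\label{SS:local}
In this subsection and in Lemma \ref{L:local} we assume that $p>0$. Let $I$ be the
absolute Galois group of $k((u))$, let $P\subset I$ be the wild inertia subgroup, and let
$I^a$ be the ramification filtration in the upper numbering. For a subfield $k_0$, the
group $I$ surjects onto the absolute Galois group of $k_0((u))$, compatibly with the
filtrations. An $\ell$-adic representation of $I$ is \emph{defined over $k_0$} if it
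factors through this quotient. Tame representations are defined over $\FF$. A
\emph{rescaling} of a representation is its pull-back under $u\mapsto cu$, for some
$c\in k^\x$.

We shall use three facts.

(a) An irreducible representation $V$ of $I$ is induced from a representation $V'$ of the
Galois group of a tame extension $k((u^{1/m}))$ such that $V'|_P$ is irreducible. The
dimension of $V'$ is a power of $p$, and the Swan conductors satisfy $\Sw(V')=\Sw(V)$
\cite[1.13, 1.14]{Ka}.

(b) Let $a$ be a positive integer. The group $I^a/I^{a+}$ is central in $P/I^{a+}$ and is
killed by $p$ \cite[Ch.~IV]{Se}. Rescalings act transitively on its non-trivial
characters, because the refined Swan conductor embeds its character group canonically
into the line $k\cdot u^{-a}\,du/u$ \cite[Corollary 1.25]{Sa}. Moreover, there is a
character $\eta_a$ of $I$, defined over $\FF$, with $\Sw(\eta_a)=a$. (If $a=bp^f$ with
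$p\nmid b$, take the Artin--Schreier--Witt character of the vector $(u^{-b},0,\dots,0)$
of length $f+1$.)

(c) Laumon's local Fourier transform $\Phi=\calF^{(0,\infty')}$ is an equivalence between
the representations of $I$ and the representations of $I$ with all breaks $<1$. One has
\[
\dim\Phi(V)=\dim V+\Sw(V),\qquad \Sw(\Phi(V))=\Sw(V)
\]
\cite[Th\'eor\`eme 2.4.3]{La}. By its construction, $\Phi$ commutes with extension of the
algebraically closed base field and takes rescalings to rescalings.

The use of $\Phi$ in the next proof is borrowed from the work of Laumon and Henniart on
the numerical local Langlands conjecture \cite{He}.

\begin{Lem}\label{L:local}
Let $V$ be an irreducible representation of $I$ and let $s=\Sw(V)$. Then $V$ is defined
over a subfield with $\td\leq s$. If $s>0$, then some rescaling of $V$ is defined over a
subfield with $\td\leq s-1$.
\end{Lem}

\begin{proof}
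The case $s=0$ is clear, and for $s>0$ the second assertion implies the first. Let $p^e$
be the largest power of $p$ dividing $\dim V$. We argue by induction on $s$ and, for
fixed $s>0$, on $e$. By (a) we may assume that $V|_P$ is irreducible and that
$\dim V=p^e$.

Suppose that $p^e$ divides $s$. Then the unique break $a=s/p^e$ of $V$ is an integer. By
(b) and Schur's lemma, $I^a$ acts on $V$ through a non-trivial character. After rescaling
$V$ we may assume that this character is the restriction of $\eta_a$. Then
$V\ten\eta_a^{-1}$ is irreducible, and its Swan conductor is at most $s-1$. By induction
it is defined over a subfield with $\td\leq s-1$, and hence so is $V$.

Suppose that $p^e$ does not divide $s$. Then $\Phi(V)$ is irreducible, has Swan conductor
$s$, and its dimension $p^e+s$ is not divisible by $p^e$. By induction the lemma holds
for $\Phi(V)$, and by (c) it holds for $V$.
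\end{proof}

We return to arbitrary $p$ and treat the case $T=\Gm$. Here irreducibility is not needed.

\begin{Lem}\label{L:curve}
Let $\calP\in\Perv(\Gm)$ and assume that $N=\chi(\calP)>0$. Then some translate of
$\calP$ is defined over a subfield with $\td\leq N-1$.
\end{Lem}

\begin{proof}
Let $\Sigma\subset\Gm$ be the set of points at which the vanishing cycles of $\calP$ are
non-zero. On $U=\Gm\setminus\Sigma$ we have $\calP=\calE[1]$ for a local system $\calE$,
possibly zero. Let $\mu_x\geq1$ be the dimension of the space of vanishing cycles at
$x\in\Sigma$. The Grothendieck--Ogg--Shafarevich formula reads
\begin{equation}\label{E:gos}
N=\Sw_0(\calE)+\Sw_\infty(\calE)+\sum_{x\in\Sigma}\bigl(\mu_x+\Sw_x(\calE)\bigr).
\end{equation}

Let $y$ be the coordinate on $\Gm$; we use $y-x$, $y$ and $y^{-1}$ as local parameters.
Choose a subfield $k_0$ which contains $\Sigma$ and over which all irreducible
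subquotients of the local monodromy representations of $\calE$ at
$\Sigma\cup\{0,\infty\}$ are defined. By Lemma \ref{L:local} and \eqref{E:gos} we can
arrange that $\td(k_0)\leq N$.

A translation saves one parameter. If $\Sigma\neq\emptyset$, we translate so that
$1\in\Sigma$. If $\Sigma=\emptyset$, then by \eqref{E:gos} there is a wild irreducible
subquotient at $0$ or at $\infty$. Translations act on it by rescalings, so the second
assertion of Lemma \ref{L:local} applies. Thus we may assume that $\td(k_0)\leq N-1$. We
shall show that $\calP$ is defined over $k_0$.

Wild inertia acts on $\calE$ through a finite group, so its action is determined by the
irreducible subquotients. Hence for each $x\in\Sigma\cup\{0,\infty\}$ there is a finite
separable extension $E_x$ of the completion of $k_0(y)$ at $x$, after base change to
which $\calE$ becomes tame. By Krasner's lemma there is a connected Galois cover
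$C\to\PP^1$, defined over $k_0$, whose completions above each $x$ contain $E_x$. Remove
finitely many $k_0$-points from $U$ so that the preimage $U'\subset C$ of $U$ is \'etale
over $U$. The pull-back of $\calE$ to $U'_k$ is tame.

The tame fundamental group of a smooth curve does not change under an extension of
algebraically closed fields \cite[XIII]{SGA}. Therefore the kernel of
$\pi_1(U'_k)\to\pi_1(U'_{k_0})$ acts trivially on $\calE$. This is also the kernel of the
surjection $\pi_1(U_k)\to\pi_1(U_{k_0})$, so $\calE|_U$ is defined over $k_0$. Finally,
$\calP$ is an extension of a complex supported at $k_0$-points by the extension by zero
of $\calE|_U[1]$. Since base change is fully faithful, $\calP$ is defined over $k_0$.
\end{proof}

\subsection{Two independent copies of a sheaf}\label{SS:copies}
For a subfield $k_0$, the ring $k\ten_{k_0}k$ is a domain. Let $\Omega$ be an algebraic
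closure of its fraction field, and let $\iota_1,\iota_2:k\to\Omega$ be the two
embeddings. For a complex $\calG$ on a torus over $k$, we denote by $\calG_1$ and
$\calG_2$ its base changes along $\iota_1$ and $\iota_2$. If $\calG$ is defined over
$k_0$, then $\calG_1\simeq\calG_2$. We need the following converse.

\begin{Lem}\label{L:descent}
Let $\calG\in\calD(T)$. If $\calG_2\simeq t\calG_1$ for some $t\in T(\Omega)$, then some
translate of $\calG$ is defined over $k_0$.
\end{Lem}

\begin{proof}
There are a finitely generated $k_0$-subalgebra $A\subset k$ and a non-zero
$f\in k\ten_{k_0}A$ such that the coordinates of $t$ and their inverses are integral over
$(k\ten_{k_0}A)[1/f]$. Choose a homomorphism of $k_0$-algebras $\varphi:A\to k_0$ with
$(1\ten\varphi)(f)\neq0$. By the extension theorem for places, $\varphi$ extends to the
residue map $R'\to k_0$ of a valuation ring $R'$ of $k$. Similarly, the resulting map
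$k\ten_{k_0}R'\to k$ extends to the residue map $R\to k$ of a valuation ring $R$ of
$\Omega$. Then $f$ is a unit in $R$, so $t\in T(R)$. Let $\bar t\in T(k)$ be its
reduction.

We now use \cite[Theorem 4.1]{HS}: over a valuation ring with algebraically closed
fraction field, in which $\ell$ is invertible, restriction to the generic fiber is an
equivalence between the universally locally acyclic (ULA) complexes on a separated scheme
of finite presentation and the constructible complexes on its generic fiber.

Let $\widetilde\calG$ be the ULA extension of $\calG$ to $T_{R'}$. Its base change along
$\iota_2:R'\to R$ is a ULA extension of $\calG_2$. The special fiber of this extension
comes from that of $\widetilde\calG$, so it is defined over $k_0$. On the other hand,
take the base change of $\calG$ along $\iota_1:k\to R$ and translate it by $t$. This is a
ULA extension of $t\calG_1$, with special fiber $\bar t\calG$. The two extensions are
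isomorphic, so $\bar t\calG$ is defined over $k_0$.
\end{proof}

\subsection{The choice of a projection}\label{SS:proj}
Let $T=\Gm^n$ with $n\geq1$, and let $\calG\in\Perv(T)$ be irreducible, with
$N=\chi(\calG)>0$. The sheaf $\calG$ is determined by a subvariety and a countable tower
of finite covers, so it is defined over a countable subfield. We may therefore assume
that $k$ is countable. Then $k$ has only countably many subfields $k_0$ with
$\td(k_0)<\infty$. For each of them the field $\Omega$ of \ref{SS:copies} is countable,
and we set
\[
\calC(k_0)=\calG_1*\calG_2^\vee,\qquad \calH(k_0)=\pH^0(\calC(k_0)).
\]
The subfield which we are looking for will depend on a projection and on a Kummer sheaf.
So these must be chosen first, for all $k_0$ at once.

Embed $T$ into $\PP^n$ in the standard way. We claim that there is an integer $D$,
independent of $k_0$, such that the support of every irreducible subquotient of
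$\calH(k_0)$ has degree at most $D$.

To see this we use the complexity of \cite{SFFK}. For a complex on $T$, it is the largest
total dimension of the compactly supported cohomology of its restriction to a geometric
generic linear subspace of $\PP^n$, of any dimension. It is invariant under extension of
the base field, so $\calG_1$ and $\calG_2$ have the same complexity as $\calG$. By
\cite[Theorem 6.8]{SFFK}, duality, tensor products, and direct and inverse images under
fixed morphisms take complexes of bounded complexity to complexes of bounded complexity.
By \cite[Theorem 6.15]{SFFK}, so does passage to an irreducible subquotient of a perverse
cohomology sheaf. These bounds do not change when the base field is extended. Finally,
the complexity of an irreducible perverse sheaf is at least the degree of its support, as
one sees on a linear subspace of complementary dimension. This proves the claim.

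Put $M=D+1$ and
\[
\pi=x_1x_2^{M}\cdots x_n^{M^{n-1}}:T\to\Gm .
\]
Then $\pi$ is not constant on any irreducible subvariety of positive dimension and of
degree at most $D$. Indeed, such a subvariety contains an irreducible curve of degree at
most $D$. Take a point of the smooth projective model of this curve at which some $x_i$
vanishes. The orders $\gamma_1,\dots,\gamma_n$ of $x_1,\dots,x_n$ at this point are not
all zero, and $|\gamma_i|<M$. Hence the order $\sum\gamma_iM^{i-1}$ of $\pi$ is not zero.
We conclude that for every $k_0$:

\smallskip\noindent
$(*)$ \emph{An irreducible subquotient of $\calH(k_0)$ which is supported on a fiber of
$\pi$ is a skyscraper sheaf.}
\smallskip

Use the coordinates $\pi,x_2,\dots,x_n$ to write $T=\Gm\x T'$. By Lemma \ref{L:conv}(1)
there is a Kummer sheaf $\calL$ on $T'$ which is good for all of the following:

1) the sheaf $\calG$ and the sheaves $\pH^j(\calC(k_0))$, for all $j$ and $k_0$ (here
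$Y=\Gm$);

2) the sheaves $\pH^j(\calH(k_0)|_{\pi^{-1}(c)})$, for all $j$, $k_0$ and $c\in\Omega^\x$
(here $Y$ is a point).

\subsection{End of the proof}
The idea of recovering moduli from the critical values of a single function is familiar
from the Lyashko--Looijenga map \cite{Lo}. The use of a generic twist to transfer
information from a direct image back to a convolution is in the spirit of \cite{LS}.

Set $\Pi(\calA)=\pi_!(\calA\ten\calL)$. The functor $\Pi$ commutes with convolution. By
1), $\calP=\Pi(\calG)$ is a perverse sheaf on $\Gm$, and $\chi(\calP)=N$. By Lemma
\ref{L:curve}, some translate of $\calP$ is defined over a subfield $k_0$ with
$\td(k_0)\leq N-1$. We fix this $k_0$ and write $\calC=\calC(k_0)$ and
$\calH=\calH(k_0)$. In the notation of \ref{SS:copies} we have $\calP_1\simeq c\calP_2$
for some $c\in\Omega^\x$.

Since $\calL$ is good for $\calG$, we have
$\Pi(\calG_2^\vee)=\bigl(\pi_*(\calG_2\ten\calL)\bigr)^\vee=\calP_2^\vee$. Since it is
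good for all $\pH^j(\calC)$, we obtain
\[
\Pi(\calH)=\pH^0(\Pi(\calC))=\pH^0(\calP_1*\calP_2^\vee).
\]
By Lemma \ref{L:conv}(2) this sheaf has $\delta_c$ as a quotient. Hence its stalk at $c$
has non-zero cohomology in degree $0$. By base change and 2), this cohomology is
\[
H^0_c\bigl(\pi^{-1}(c),\,\calH\ten\calL\bigr)=
H^0_c\bigl(\pi^{-1}(c),\,\pH^0(\calH|_{\pi^{-1}(c)})\ten\calL\bigr).
\]
Therefore $\pH^0(\calH|_{\pi^{-1}(c)})\neq0$. But this is the largest quotient of $\calH$
supported on $\pi^{-1}(c)$. It follows from $(*)$ that $\calH$ has a quotient $\delta_t$,
for some $t\in T(\Omega)$.

Lemma \ref{L:conv}(3) now gives $\calG_1\simeq t\calG_2$. By Lemma \ref{L:descent}, some
translate of $\calG$ is defined over $k_0$. This proves Proposition \ref{P:torus}, and
with it Theorem \ref{T:main}. \qed

\end{document}
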